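\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Short}{\mathrm{Short}}
\newcommand{\Rect}{\mathrm{Rect}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Exponential decay in the two-dimensional Ising model\\ with a correlated Gaussian field}
\author{Claude}
\date{Autonomous unpublished manuscript}

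\begin{document}

\maketitle

\begin{abstract}
We consider the Ising model on $\Z^2$ in a stationary Gaussian external field whose values need not be independent. We prove that the influence of the boundary on the magnetization decays exponentially, uniformly in the temperature, for every non-constant such field with exponentially decaying covariance, and for every such field with spectral density comparable to $|k|^a$, $a>-2$. This includes hyperuniform fields, for which the Imry--Ma comparison of bulk and surface energies points to long-range order.
\end{abstract}

\section{Introduction}

Let $\{h_v: v\in \Z^2\}$ be a stationary Gaussian field with mean $\eta\in\R$ and spectral density $S$, so that
$$\cov(h_u,h_v)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}e^{ik\cdot(u-v)}S(k)\,dk\,.$$
Write $o$ for the origin, $\Lambda_N=\{v\in\Z^2:|v|_\infty\leq N\}$ and $\Lambda_N(x)=x+\Lambda_N$. For finite $U\subset\Z^2$, the Hamiltonians of the random field Ising model (RFIM) with plus and minus boundary conditions are
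$$H^{U,\pm}(\sigma)=-\Big(\sum_{u\sim v,\ u,v\in U}\sigma_u\sigma_v\pm\sum_{u\sim v,\ u\in U,\ v\notin U}\sigma_u+\sum_{u\in U}h_u\sigma_u\Big)\,,\qquad \sigma\in\{-1,1\}^U\,,$$
where each edge is counted once. Let $\mu^{U,\pm}=e^{-\beta H^{U,\pm}}/Z^{U,\pm}$ be the Gibbs measures, with expectations $\langle\cdot\rangle^{U,\pm}$, and define
$$d^U(v)=\tfrac12\big(\langle\sigma_v\rangle^{U,+}-\langle\sigma_v\rangle^{U,-}\big)\,,\qquad m_N=\E\, d^{\Lambda_N}(o)\,.$$
For $\beta=\infty$, $m_N$ is the probability that the two ground states in $\Lambda_N$ differ at $o$.

We call $S$ \emph{regular} if there are a constant $K_0$ and a continuous periodic function $S_0\geq0$, not identically zero, such that $K_0^{-1}S_0\leq S\leq K_0S_0$ and
\begin{equation}\label{eq-regular}
\max_BS_0\leq\frac{K_0}{|B|}\int_BS_0\quad\mbox{for every axis-parallel square }B\subset\R^2\,.
\end{equation}
A regular density may vanish, to any finite order, at points or along curves. No invariance under lattice rotations is assumed.

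\begin{theorem}\label{thm-main}
For every regular $S$ there exists $c=c(S)>0$ such that $m_N\leq c^{-1}e^{-cN}$ for all $N\geq1$, $\beta\in(0,\infty]$ and $\eta\in\R$.
\end{theorem}

\begin{cor}\label{cor-main}
The conclusion of Theorem~\ref{thm-main} holds in each of the following cases:

(a) $h$ is any stationary Gaussian field with positive variance and exponentially decaying covariance;

(b) $S(k)/|k|^a$ is bounded away from $0$ and $\infty$ on $[-\pi,\pi]^2$, for some $a>-2$.
\end{cor}
The range in (b) consists of all exponents for which $|k|^a$ is integrable. Negative exponents are the easy case and are treated by a short separate argument.

Imry and Ma \cite{IM75} predicted that an arbitrarily weak independent random field destroys order in two dimensions, and Aizenman and Wehr \cite{AW90} proved that $m_N\to0$. For independent Gaussian variables (constant $S$), a first rate was obtained in \cite{Chatterjee18} and a power law in \cite{AP19}. Exponential decay was proved by Ding and Xia \cite{DX19} at zero temperature, and then at all temperatures by Ding and Xia \cite{DX21} and by Aizenman, Harel and Peled \cite{AHP20}. The associated length scales were studied in \cite{DW23,BN22}. All these proofs depend on the fact that the sum of the field over $\Lambda_N$ fluctuates on the scale $N$ of the boundary energy.

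This fact fails for \emph{hyperuniform} fields, that is, when $S(k)\to0$ as $k\to0$. As an example, let
\begin{equation}\label{eq-example}
h_v=\epsilon\sum_{w\sim v}\xi_{vw}\,,
\end{equation}
where $\xi_{vw}=-\xi_{wv}$ are standard Gaussian variables, independent for distinct edges. The sum of $h$ over $\Lambda_N$ has order $\sqrt N$, so comparing it with the boundary energy suggests order for small $\epsilon$. Corollary~\ref{cor-main} gives exponential decay for every $\epsilon>0$. The reason is that the response of a spin saturates at the rare sites where the field is very large. Heuristic discussions of anticorrelated fields, and of the limits of the energy comparison for them, can be found in \cite{SVSN93,Nattermann98}. We are not aware of a previous proof of exponential decay for a weak hyperuniform field at low temperature.

Neither the Gaussian law nor the existence of a spectral density can simply be dropped. If the $\xi_{vw}$ in \eqref{eq-example} are random signs, the covariance is unchanged. But for $\epsilon<1$ the sum of $h$ over any finite nonempty set is then smaller in absolute value than the size of its edge boundary, so $m_N=1$ at zero temperature. For the same reason, the stationary Gaussian field $h_v=(-1)^{v_1+v_2}\xi$ has $m_N\geq\P(|\xi|<4)$ at zero temperature. It is natural to expect exponential decay for \emph{every} non-zero spectral density. We do not prove this: in particular, densities which vanish to infinite order or on an open set are not covered. We also make no attempt to optimize $c(S)$.

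From earlier work we take the surface tension of \cite{AP19}, its representation by two independent copies from \cite{AHP20}, and the idea of \cite{DX19} to exploit the length of disagreement paths through the method of Aizenman and Burchard \cite{AB99}. There are two main new ingredients. The first is a random perturbation of the field (Proposition~\ref{prop-perturbation}), which replaces the constant shift used for independent fields. The second is a crossing estimate that needs no rotational symmetry (Proposition~\ref{prop-dichotomy}).

\section{Outline of the proof}

Until the proof of Corollary~\ref{cor-main}, $S$ is regular. Constants $C,c>0$ depend only on $S$, and no threshold implicit in the word ``large'' depends on $\beta$ or $\eta$. By symmetry we take $\eta\geq0$. The field on a finite set has a density (see \eqref{eq-lowest} below), so ground states are almost surely unique. Hence it suffices to treat $\beta<\infty$ and let $\beta\to\infty$ at the end.

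Given the field, let $\bP^U$ be the law of three independent objects: $\sigma\sim\mu^{U,+}$ extended by $1$ outside $U$; $\sigma'\sim\mu^{U,-}$ extended by $-1$ outside $U$; and Bernoulli bond percolation $\omega$ on $\Z^2$ with parameter $1-e^{-4\beta}$. An edge $uv$ is \emph{open} if
$$\omega_{uv}=1\,,\qquad\sigma_u=\sigma_v=1\,,\qquad\sigma'_u=\sigma'_v=-1\,.$$
We write $\leftrightarrow$ for connection by open edges, and $\Q^U=\E\bP^U$ for the averaged measure. Increasing events always refer to the set of open edges. An edge \emph{touches} a set if it has an endpoint there. Let $\mathcal A_\ell=\Lambda_{8\ell}\setminus\Lambda_{2\ell}$. The two quantities we follow are the amount of disagreement and the surface tension,
$$X_\ell=\sum_{v\in\Lambda_\ell}d^{\Lambda_{8\ell}}(v)\,,\qquad T_\ell=-\frac1{2\beta}\log\bP^{\mathcal A_\ell}(\Lambda_{2\ell}\not\leftrightarrow\Lambda_{8\ell}^c)\,.$$
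Both are functions of the field, evaluated at $h$ unless another field is indicated. We write $X_{\ell,x}$ for $X_\ell$ with both boxes centered at $x$.

The first proposition provides a nearby field for which $X_\ell$ is controlled by $T_\ell$.

\begin{prop}\label{prop-perturbation}
There exists $C>0$ with the following property. For every $A\geq1$ and all large $\ell$ (depending on $A$), there is a random field $\tilde h$ such that
\begin{equation}\label{eq-tilde-X}
\E X_\ell(\tilde h)\leq A^{-1}\ell\,\E T_\ell+\ell^{-20}\,.
\end{equation}
Moreover, for every $W\subset\Lambda_{8\ell}$ and every function $F\geq0$ of the field on $W$,
\begin{equation}\label{eq-change-of-measure}
\Delta_W^{-1}\,\E F(h)\leq\E F(\tilde h)\leq\Delta_W\,(\E F(h)^2)^{1/2}\,,\qquad\Delta_W=\exp(CA^2|W^+|/\ell^2)\,,
\end{equation}
where $W^+$ is the set of vertices within distance $\sqrt\ell$ of $W$.
\end{prop}

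Since $d^U$ decreases with $U$, we have $\ell^2m_{9\ell}\leq\E X_\ell\leq9\ell^2m_\ell$. Taking $A=1$ and $W=\Lambda_{8\ell}$ therefore gives
\begin{equation}\label{eq-imry-ma}
m_{9\ell}\leq C\ell^{-1}\E T_\ell+\ell^{-20}\quad\mbox{for large }\ell\,.
\end{equation}
We will see that $\E T_\ell\leq C\ell m_\ell$, so that $m_{9\ell}\leq Cm_\ell+\ell^{-20}$. The task is to make the constant here small.

For $x\in\R^2$ and a unit vector $e$, let $\Rect(x,e,r,w)=\{y\in\R^2:|(y-x)\cdot e|\leq r,\ |(y-x)\cdot e^\perp|\leq w\}$. This rectangle is \emph{crossed} if the union of the open edges, viewed as segments, contains a curve in the rectangle joining its two sides orthogonal to $e$. We say that an integer $\ell$ is \emph{$(n,\rho)$-blocking} if
$$\Q^{\Lambda_{20\ell}}\big(\Rect(o,e,15\ell,\ell/n)\mbox{ is crossed}\big)\leq1-\rho\quad\mbox{for every unit vector }e\,.$$

\begin{prop}\label{prop-dichotomy}
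There exists an integer $b=b(S)\geq9$ with the following property. For every $\delta>0$ there are $n\geq20$ and $\rho>0$ such that every large $\ell$ either is $(n,\rho)$-blocking or satisfies $m_{b\ell}\leq\delta m_\ell+\ell^{-10}$.
\end{prop}

\begin{prop}\label{prop-length}
For all $n\geq20$ and $\rho,\delta>0$ there exists $J\geq1$ such that the following holds for every $\tau>0$ and all large $N$ (depending on these parameters). Suppose that $\ell_1,\ldots,\ell_J$ are $(n,\rho)$-blocking and that $\ell_{j+1}\geq N^\tau\ell_j$ for $0\leq j\leq J$, where $\ell_0=1$ and $\ell_{J+1}=N$. Then $m_{9N}\leq\delta m_N+N^{-10}$.
\end{prop}

After two preliminary estimates in Section~\ref{sec-prelim}, the argument runs as follows.
\begin{itemize}
\item When $S(0)=0$, raising the field by $1/\ell$ throughout a box of size $\ell$ changes its law drastically. In Section~\ref{sec-perturbation} we raise it at most sites and compensate by lowering it where it is very large. The spins there hardly react, and the resulting perturbation has little Fourier mass near the zeros of $S$.
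\item If thin rectangles in some direction are crossed with probability close to one, then $X_\ell$ is essentially a sum of contributions from thin strips. The perturbation makes the sum small, but it barely changes the law of any single strip. Hence $X_\ell$ was already small (Section~\ref{sec-dichotomy}).
\item Each blocking scale lengthens open paths by a fixed factor, and long paths yield a small surface tension (Section~\ref{sec-length}).
\item In either case $m_\ell$ contracts at a positive fraction of the scales. This gives a fast power law, and then exponential decay by coarse graining (Section~\ref{sec-main}).
\end{itemize}

\section{Surface tension and decoupling}\label{sec-prelim}

The first two lemmas hold for every deterministic field. Apart from Lemma~\ref{lem-basic}(c), they are versions of results in \cite{AP19,AHP20}; we include the short proofs.

\begin{lemma}\label{lem-basic}
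(a) For $v\in U$ we have $d^U(v)=\bP^U(v\leftrightarrow U^c)$.

(b) If $V\subset U$, then $\bP^U(E)\leq\bP^V(E)$ for increasing $E$, and $d^U\leq d^V$ on $V$. If $V_1,\ldots,V_j\subset U$, no edge touches two of these sets, and $E_i$ is increasing and determined by the edges touching $V_i$, then $\bP^U(\cap_iE_i)\leq\prod_i\bP^{V_i}(E_i)$.

(c) If $v$ and its neighbors are in $U$ and $h_v\geq12$, then $d^U(v)\leq\frac1{16}\sum_{w\sim v}d^U(w)$.
\end{lemma}
\begin{proof}
Put $s=(\sigma+\sigma')/2$ and $t=(\sigma-\sigma')/2$. Then $\sigma_u\sigma_v+\sigma'_u\sigma'_v=2s_us_v+2t_ut_v$, and the field couples only to $s$. Given $s$, the configuration $t$ is thus a zero-field Ising model on $\{s=0\}$ at inverse temperature $2\beta$, equal to $1$ on $U^c$. Its Edwards--Sokal bonds \cite{ES88} are the edges with $t_u=t_v\neq0$ and $\omega_{uv}=1$. A bond cluster not meeting $U^c$ has a symmetric sign, while the bonds of a cluster meeting $U^c$ are open edges. Since $d^U(v)=\bE^Ut_v$, this proves (a).

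The set of open edges is increasing in $(\sigma,-\sigma',\omega)$, so the first assertions of (b) follow from monotonicity in the boundary condition. For the last one, take $V=\cup_iV_i$ and note that the $E_i$ are independent under $\bP^V$.

For (c), use $\langle\sigma_v\rangle=\langle\tanh(\beta(h_v+\sum_{w\sim v}\sigma_w))\rangle$ and a monotone coupling of $\mu^{U,+}$ and $\mu^{U,-}$. For $x\geq8$, the derivative of $\tanh(\beta x)$ is at most $\beta/(1+\beta^2x^2)\leq1/16$.
\end{proof}

Define $f_\ell=\frac1{2\beta}\log(Z^{\Lambda_{8\ell},+}/Z^{\Lambda_{8\ell},-})$, so that $\partial f_\ell/\partial h_v=d^{\Lambda_{8\ell}}(v)$. Let $\Short(r,r',K)$ be the event that an open path with at most $K$ edges in $\{r\leq|v|_\infty\leq r'\}$ joins $\{|v|_\infty=r\}$ to $\{|v|_\infty=r'\}$.

\begin{lemma}\label{lem-tension}
(a) If $h'$ and $h''$ agree with $h$ outside $\Lambda_{2\ell}$, then $|f_\ell(h')-f_\ell(h'')|\leq T_\ell(h)$.

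(b) For all integers $2\ell<r<r'<8\ell$ and $K\geq1$,
$$T_\ell\leq\frac8K\sum_{r\leq|v|_\infty\leq r'}d^{\mathcal A_\ell}(v)+128\,\ell\,\bP^{\mathcal A_\ell}(\Short(r,r',K))\,.$$
\end{lemma}
\begin{proof}
(a) The function $f_\ell$ is increasing. Sending the field on $\Lambda_{2\ell}$ to $\pm\infty$ bounds its oscillation by $\frac1{2\beta}\log\frac{Z^{++}Z^{--}}{Z^{+-}Z^{-+}}$. Here the partition functions are on $\mathcal A_\ell$, and the superscripts are the outer and inner boundary conditions. In the variables $s,t$, both products have $s=0$ off $\mathcal A_\ell$ and $t=1$ on $\Lambda_{8\ell}^c$. On $\Lambda_{2\ell}$, the numerator has $t=1$ and the denominator has $t=-1$. Expand both in Edwards--Sokal bonds. Changing the sign of $t$ on the clusters meeting $\Lambda_{2\ell}$ maps the terms of the denominator bijectively, with equal weights, to those terms of the numerator in which $\Lambda_{2\ell}\not\leftrightarrow\Lambda_{8\ell}^c$. So the bound equals $T_\ell$.

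(b) Condition on $\sigma,\sigma'$. Give length $0$ to the edges inside $\Lambda_r$ and length $1$ to the other edges inside $\Lambda_{r'}$. Let $V_j$ be the set of vertices joined to $\Lambda_{2\ell}$ by an open path in $\Lambda_{r'}$ of length at most $j$, and let $n_j=|V_j\setminus(V_{j-1}\cup\Lambda_{r-1})|$.

Fix $1\leq j\leq K$. We find $V_0,\ldots,V_j$ successively by revealing $\omega$ on the edges of length $0$ and on the edges of length $1$ touching $V_{j-1}$. At most $4n_j$ unrevealed edges inside $\Lambda_{r'}$ touch $V_j$. The at most $64\ell$ edges leaving $\Lambda_{r'}$ can touch $V_j$ only on $\Short=\Short(r,r',K)$. If $\omega$ vanishes on all unrevealed edges touching $V_j$, then no open edge leaves $V_j$. Hence
$$e^{-2\beta T_\ell}\geq\bE^{\mathcal A_\ell}\exp\big(-4\beta(4n_j+64\ell\one_{\Short})\big)\,,$$
and Jensen's inequality gives $T_\ell\leq8\bE^{\mathcal A_\ell}n_j+128\ell\,\bP^{\mathcal A_\ell}(\Short)$. Now average over $j$. The sum $\sum_jn_j$ is at most the number of $v$ with $r\leq|v|_\infty\leq r'$ and $v\leftrightarrow\Lambda_{2\ell}$, so Lemma~\ref{lem-basic}(a) concludes the proof.
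\end{proof}

The event $\Short(r,r',K)$ is empty if $K<r'-r$. Using Lemma~\ref{lem-basic}(b), we obtain two consequences. First, the choice $(r,r',K)=(4\ell,6\ell,\ell)$ gives
\begin{equation}\label{eq-T-simple}
\E T_\ell\leq C\ell m_\ell\,.
\end{equation}
Second, let $r$ be a multiple of $\ell$ with $2L+8\ell<r\leq8L-8\ell$. Applying the lemma at scale $L$ with parameters $(r-\ell,r+\ell,\ell)$ gives
\begin{equation}\label{eq-T-ring}
T_L\leq\frac8\ell\sum_{x\in\ell\Z^2,\ |x|_\infty=r}X_{\ell,x}\,.
\end{equation}

We next need a substitute for the independence of distant boxes. It comes from the following form of the Brascamp--Lieb inequality, due to Chen, Dafnis and Paouris \cite[Theorem 1(i)]{CDP15}. Let $G_1,\ldots,G_j$ be centered jointly Gaussian vectors such that $\var(\sum_i\langle a_i,G_i\rangle)\leq p\sum_i\var\langle a_i,G_i\rangle$ for all vectors $a_i$. Then, for all measurable $F_i\geq0$,
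\begin{equation}\label{eq-CDP}
\E\prod_iF_i(G_i)\leq\prod_i\big(\E F_i(G_i)^p\big)^{1/p}\,.
\end{equation}

\begin{lemma}\label{lem-decoupling}
The zero set $\mathcal Z$ of $S_0$ has Lebesgue measure zero. There are $\kappa>0$ and an integer $p\geq1$, depending only on $S$, such that the following hold for all $L\geq1$. For $a$ supported in $\Lambda_L$,
\begin{equation}\label{eq-lowest}
\var\langle a,h\rangle\geq cL^{-\kappa}\|a\|_2^2\,.
\end{equation}
If the points $x_i$ are at mutual $\ell_\infty$-distance at least $4L$, and $F_i\geq0$ is a function of the field on $\Lambda_L(x_i)$, then
\begin{equation}\label{eq-decoupling}
\E\prod_iF_i\leq\prod_i(\E F_i^p)^{1/p}\,.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq-regular}, a subset of a square $B$ with area at most $|B|/2K_0$ carries at most half of $\int_BS_0$. Applying this repeatedly to thin frames, we find $\kappa$ such that
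\begin{equation}\label{eq-doubling}
\int_{\lambda B}S_0\leq C\lambda^\kappa\int_BS_0\quad\mbox{for all }\lambda\geq1\,,
\end{equation}
where $\lambda B$ is the concentric dilate. In particular $\int_BS_0>0$, and then \eqref{eq-regular} gives $|B\setminus\mathcal Z|\geq|B|/K_0$. So $\mathcal Z$ has no density point and is null.

Let $S_L(k)$ be the average of $S_0$ on the square of side $1/L$ centered at $k$, and let $\Phi_L(k)=L^2(1+L|k|)^{-\kappa-3}$. By \eqref{eq-doubling}, $S_L(k')\leq C(1+L|k-k'|)^\kappa S_L(k)$. Together with \eqref{eq-regular}, this gives (with convolutions on $\R^2$)
\begin{equation}\label{eq-S-L}
S_0\leq K_0S_L\,,\qquad S_L\geq cL^{-\kappa}\,,\qquad S_L*\Phi_L\leq CS_L\,.
\end{equation}
From now on, integrals with no domain are normalized integrals over the torus. With $\hat a(k)=\sum_va_ve^{ik\cdot v}$, we have $\var\langle a,h\rangle=\int|\hat a|^2S$. We claim that
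\begin{equation}\label{eq-MT}
\int|\hat a|^2S_L\leq C\int|\hat a|^2S\quad\mbox{if $a$ is supported in a translate of }\Lambda_L\,.
\end{equation}
This is a two-dimensional version of an inequality of Mastroianni and Totik \cite{MT00}. To prove it, we may assume that the support is in $\Lambda_L$. Then $\hat a=\hat a*L^2\varphi(L\,\cdot)$, where $\varphi$ is a Schwartz function whose Fourier transform is $1$ on $[-1,1]^2$. By Cauchy--Schwarz, $|\nabla\hat a(k')|^2\leq CL^2(|\hat a|^2*\Phi_L)(k)$ whenever $|k'-k|\leq1/L$. Partition the torus into squares $B$ of side $\epsilon/L$, where $\epsilon\leq1/2$ and $2\pi/\epsilon$ is an integer. For $k\in B$,
$$|\hat a(k)|^2\leq2\min_B|\hat a|^2+C\epsilon^2(|\hat a|^2*\Phi_L)(k)\,.$$
Multiply by $S_L$ and integrate. By \eqref{eq-S-L}, the last term contributes at most $C\epsilon^2\int|\hat a|^2S_L$, which can be absorbed on the left for a small fixed $\epsilon$. For this $\epsilon$, \eqref{eq-doubling} gives $\int_BS_L\leq C\int_BS$, and \eqref{eq-MT} follows. Combined with \eqref{eq-S-L}, it yields \eqref{eq-lowest}.

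Finally, take a Schwartz function $\varphi_1\geq\one_{[-1,1]^2}$ with Fourier transform supported in $[-1,1]^2$, and put $P=S_0*L^2\varphi_1(L\,\cdot)$. This is a trigonometric polynomial with frequencies in $\Lambda_L$, and $S_L\leq P\leq CS_L$ by \eqref{eq-S-L}. If $a_i$ is supported in $\Lambda_L(x_i)$, then the $\hat a_i$ are orthogonal with respect to the weight $P$. Therefore, by \eqref{eq-MT},
$$\int\Big|\sum_i\hat a_i\Big|^2S\leq C\int\Big|\sum_i\hat a_i\Big|^2P=C\sum_i\int|\hat a_i|^2P\leq p\sum_i\int|\hat a_i|^2S$$
for a suitable $p$. Now \eqref{eq-decoupling} follows from \eqref{eq-CDP}.
\end{proof}

Suppose that the boxes $\Lambda_L(x_i)$ of Lemma~\ref{lem-decoupling} lie in $U$, and that $E_i$ is increasing and determined by the edges touching $\Lambda_L(x_i)$. Lemma~\ref{lem-basic}(b) and \eqref{eq-decoupling} give
\begin{equation}\label{eq-product}
\Q^U(\cap_iE_i)\leq\prod_i\Q^{\Lambda_L(x_i)}(E_i)^{1/p}\,.
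\end{equation}
This is enough for the usual Peierls estimate. An \emph{animal} is a subset of $L\Z^2$ which is connected when points at $\ell_\infty$-distance $L$ are regarded as adjacent.

\begin{lemma}\label{lem-peierls}
There exists $q=q(p)>0$ with the following property. For $x\in L\Z^2$, let $E_x$ be an increasing event determined by the edges touching $\Lambda_{10L}(x)$, with $\Q^{\Lambda_{10L}(x)}(E_x)\leq q$. Call $x$ \emph{bad} if $\Lambda_{10L}(x)\subset U$ and $E_x$ occurs. Then, for every $x_0\in L\Z^2$ and $k\geq1$,
$$\Q^U(\mbox{some animal of size $k$ containing $x_0$ has at least $k/12$ bad points})\leq e^{-k}\,.$$
\end{lemma}
\begin{proof}
There are at most $8^{2k}2^k$ choices of the animal and a subset of it. A subset of size at least $k/12$ has at least $k/19200$ points in a single coset of $40L\Z^2$. By \eqref{eq-product}, these are all bad with probability at most $q^{k/(19200p)}$. Take $q$ small.
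\end{proof}

\section{A random perturbation of the field}\label{sec-perturbation}

In this section we prove Proposition~\ref{prop-perturbation}. For $\theta\in(0,1/2)$ to be chosen, write
$$h=\eta+\sqrt{1-\theta^2}\,g+\theta g'\,,$$
where $g,g'$ are independent centered Gaussian fields with spectral density $S$. The perturbation will be a function of $g$, and it will be absorbed by shifting $g'$. Let $\chi(x)=\min\{1,(x-20)_+\}$ and $M=1/\E\chi(g_o)$, and define
$$z_v=M\chi(g_v)\in[0,M]\,,\qquad\zeta_v=1-2z_v+\frac14\sum_{w\sim v}z_w\,.$$
The field $\zeta$ is bounded and \emph{centered}, although it equals $1$ away from the sites where $g$ is large.

We still have to remove the frequencies of $\zeta$ near $\mathcal Z$. As $\mathcal Z$ is closed and null, there is a real even kernel $\psi$ on $\Z^2$ such that $\hat\psi$ is smooth, $0\leq\hat\psi\leq1$, $\hat\psi=1$ on a neighborhood of $\mathcal Z$, and $\|\psi\|_2\leq\theta$. This kernel decays faster than any power. Set
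$$\err_v=|(\psi*\zeta)_v|+2M\theta|g'_v|\,.$$

\begin{lemma}\label{lem-error}
One can choose $\theta=\theta(S)$ so that, for all large $k$,
$$\P\Big(\sum_{v\in\Gamma}\err_v>k/4\mbox{ for some connected }\Gamma\subset\Z^2\mbox{ with }o\in\Gamma,\ |\Gamma|=k\Big)\leq e^{-ck}\,.$$
\end{lemma}
\begin{proof}
Since $S$ is bounded, $g$ and $g'$ are images of independent white noises under a bounded operator on $\ell^2$. The map $g\mapsto\zeta$ is $3M$-Lipschitz for the $\ell^2$-distance, and convolution by $\psi$ has norm at most $1$. So there is $C_1$, \emph{independent of $\theta$ and $\psi$}, such that $\|\err\|_{\ell^2(W)}$ is a $C_1$-Lipschitz function of the noises for every finite $W$. Likewise, $(\psi*\zeta)_v$ is centered and $C_1\|\psi\|_2$-Lipschitz. By the Gaussian Poincar\'e inequality we may enlarge $C_1$ so that also $\E\,\err_v^2\leq C_1^2\theta^2$.

Let $R$ be an integer and $k\geq R$. Each $\Gamma$ in the statement is the range of a walk of $2(k-1)$ steps from $o$. Every $R$ steps, record a point of $R\Z^2$ nearest to the walk, and let $W$ be the union of the boxes $\Lambda_{2R}(x)$ around the recorded points. Then $\Gamma\subset W$ and $|W|\leq75Rk$, and there are at most $25^{2k/R}$ possible sets $W$.

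If $\sum_\Gamma\err_v>k/4$, then $\|\err\|_{\ell^2(W)}>\sqrt k/4$. If $75RC_1^2\theta^2\leq1/64$, the mean of this norm is at most $\sqrt k/8$. Gaussian concentration then bounds the probability in the lemma by $25^{2k/R}\exp(-k/128C_1^2)$. Choose first $R$ large and then $\theta$ small.
\end{proof}

We fix this $\theta$ and the corresponding $\psi$. Let $U=\Lambda_{8\ell}$ and $\phi_v=\exp(-(|v|_\infty-\ell)_+/\sqrt\ell)$, and define
$$u=\big(\phi\zeta-\psi*(\phi\zeta)\big)\one_{\Lambda_{2\ell}}\,.$$
Then $\|u\|_\infty\leq C$. We write $O(\ell^{-\infty})$ for a quantity with a deterministic bound that decays faster than any power of $\ell$. Removing the indicator changes $u$ by $O(\ell^{-\infty})$ in the supremum norm.

Put $k=\lceil\ell^{1/4}\rceil$. Let $\mathcal G$ be the event that $\sum_\Gamma\err_v\leq|\Gamma|/4$ for every connected $\Gamma\subset U$ with $k\leq|\Gamma|\leq4k$. By Lemma~\ref{lem-error} and stationarity, $\P(\mathcal G^c)=O(\ell^{-\infty})$. The next lemma says that $u$, although it takes both signs, acts on $f_\ell$ like a positive shift.

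\begin{lemma}\label{lem-derivative}
For large $\ell$, the following holds on $\mathcal G$. For every field $h'$ with $\|h'-h\|_\infty\leq1$,
$$\langle u,\nabla f_\ell(h')\rangle\geq\tfrac12X_\ell(h')-O(\ell^{-\infty})\,.$$
\end{lemma}
\begin{proof}
Write $d=\nabla f_\ell(h')$; this is $d^U$ for the field $h'$, extended by zero outside $U$. For $|x|_\infty\leq\ell^{1/4}$ we have $|\phi_{v-x}-\phi_v|\leq2\ell^{-1/4}\phi_v$. By the decay of $\psi$, it follows that
\begin{equation}\label{eq-u-lower}
u_v\geq\phi_v\big(\zeta_v-|(\psi*\zeta)_v|-C\ell^{-1/4}\big)-O(\ell^{-\infty})\quad\mbox{for all }v\,.
\end{equation}
Rearranging the sum gives
$$\langle\phi\zeta,d\rangle=\langle\phi,d\rangle+\sum_vz_v\Big(\frac14\sum_{w\sim v}\phi_wd_w-2\phi_vd_v\Big)\,.$$
The terms with $v\notin\Lambda_{2\ell}$ add up to $O(\ell^{-\infty})$. Consider $v\in\Lambda_{2\ell}$ with $z_v>0$, so that $g_v>20$. If $\theta|g'_v|\leq1$, then $h'_v\geq12$. In this case the term is nonnegative, by Lemma~\ref{lem-basic}(c) and the bound $\phi_w\geq\phi_v/2$. If $\theta|g'_v|>1$, the term is at least $-2M\theta|g'_v|\phi_vd_v$. Together with \eqref{eq-u-lower}, this shows that
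\begin{equation}\label{eq-u-d}
\langle u,d\rangle\geq(1-C\ell^{-1/4})\langle\phi,d\rangle-\langle\phi\,\err,d\rangle-O(\ell^{-\infty})\,.
\end{equation}

To bound the error term, consider any configuration of open edges and let $\mathcal C=\{v\in U:v\leftrightarrow U^c\}$. A component of $\mathcal C$ which meets $\Lambda_{2\ell}$ has at least $k$ vertices, so it can be partitioned into connected sets with sizes in $[k,4k]$. Indeed, root a spanning tree at a leaf, repeatedly remove a minimal subtree of descendants with at least $k$ vertices, and attach what remains to the last piece removed. On each piece $\phi$ varies by a factor of at most $e^{4k/\sqrt\ell}\leq4/3$. On the other components of $\mathcal C$ we have $\phi=O(\ell^{-\infty})$. Hence, on $\mathcal G$,
$$\sum_{v\in\mathcal C}\phi_v\err_v\leq\frac13\sum_{v\in\mathcal C}\phi_v+O(\ell^{-\infty})\,.$$
Take the expectation under $\bP^U$ for the field $h'$. By Lemma~\ref{lem-basic}(a), $\langle\phi\,\err,d\rangle\leq\frac13\langle\phi,d\rangle+O(\ell^{-\infty})$. Since $\langle\phi,d\rangle\geq X_\ell(h')$, the lemma follows from \eqref{eq-u-d}.
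\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-perturbation}]
Let $\tilde h=h+su$, where $s$ is uniform on $[-A/\ell,A/\ell]$ and independent of $(g,g')$. For large $\ell$ we have $\|su\|_\infty\leq1$. Since $u$ is supported in $\Lambda_{2\ell}$, Lemmas~\ref{lem-derivative} and \ref{lem-tension}(a) show that on $\mathcal G$
$$\frac12\int_{-A/\ell}^{A/\ell}X_\ell(h+tu)\,dt\leq f_\ell(h+Au/\ell)-f_\ell(h-Au/\ell)+O(\ell^{-\infty})\leq T_\ell+O(\ell^{-\infty})\,.$$
On $\mathcal G^c$ we use $X_\ell\leq9\ell^2$. This proves \eqref{eq-tilde-X}.

Now let $W\subset U$ be nonempty and put $y=\phi\zeta\one_{W^+}$. On $W$ we have $u=y-\psi*y+O(\ell^{-\infty})$. The support of $1-\hat\psi$ is compact in the torus and disjoint from $\mathcal Z$, so $S\geq c$ there. For $a$ supported in $W$, Parseval's identity and \eqref{eq-lowest} therefore give
$$|\langle a,u\rangle|\leq\int|\hat a|(1-\hat\psi)|\hat y|+O(\ell^{-\infty})\|a\|_2\leq C|W^+|^{1/2}\big(\var\langle a,h\rangle\big)^{1/2}\,.$$
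Equivalently, $\langle u|_W,\Sigma^{-1}u|_W\rangle\leq C|W^+|$, where $\Sigma$ is the covariance matrix of $\theta g'$ on $W$.

Condition on $g$ and $s$. The law of $\tilde h|_W$ then has density $\exp(sG-s^2\gamma/2)$ with respect to the law of $h|_W$. Here $G=\langle\theta g'|_W,\Sigma^{-1}u|_W\rangle$ is conditionally a centered Gaussian variable with variance $\gamma\leq C|W^+|$. The average of the densities for $s$ and $-s$ is at least $e^{-s^2\gamma/2}$, which gives the lower bound in \eqref{eq-change-of-measure}. Each density has $L^2$-norm $e^{s^2\gamma/2}$, which gives the upper bound.
\end{proof}

\section{Proof of Proposition~\ref{prop-dichotomy}}\label{sec-dichotomy}

We first show that a fractional moment of $X_\ell$ is small at a scale which is not blocking.

\begin{lemma}\label{lem-half-moment}
There exists $C>0$ with the following property. For every $A\geq1$ there are $n\geq20$ and $\rho>0$ such that, if $\ell$ is large and not $(n,\rho)$-blocking and $m_\ell\geq\ell^{-10}$, then
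$$\big(\E\sqrt{X_\ell}\big)^2\leq CA^{-1}\ell^2m_\ell\,.$$
\end{lemma}
\begin{proof}
Fix an integer $n\geq\max\{20,A^2\}$, and put $w=\ell/n$ and $U=\Lambda_{8\ell}$. Let $e$ be a direction in which the blocking inequality fails. We regard $v\cdot e^\perp$ as the height of $v$. For $|j|\leq2n$ define
$$B_j=\{v\in\Lambda_\ell:jw\leq v\cdot e^\perp<(j+1)w\}\,,\qquad W_j=\{v\in U:|v\cdot e^\perp-jw|\leq6w\}\,,$$
and $Y_j=\sum_{v\in B_j}d^{W_j}(v)$. The sets $B_j$ partition $\Lambda_\ell$.

Let $x_j^\pm$ be a lattice point nearest to $(j\pm4)we^\perp$, and let $R_j^\pm=\Rect(x_j^\pm,e,15\ell,w)$. These rectangles pass above and below $B_j$, and both ends of each lie well outside $U$. Let $q_j$ be the $\bP^U$-probability that both are crossed; it is a function of the field on $U$. Since $U\subset\Lambda_{20\ell}(x_j^\pm)$, stationarity and Lemma~\ref{lem-basic}(b) give $\E(1-q_j)\leq2\rho$.

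We claim that for every field
\begin{equation}\label{eq-sandwich}
\sum_jq_jY_j\leq X_\ell\leq\sum_jY_j\,.
\end{equation}
The upper bound is monotonicity. For the lower bound, suppose that both $R_j^\pm$ are crossed. Let $\gamma^+$ be the highest simple crossing of $R_j^+$ and $\gamma^-$ the lowest simple crossing of $R_j^-$. Let $I$ be the set of vertices of $U$ strictly between them, so that $B_j\subset I\subset W_j$.

By planarity, every vertex outside $I$ with a neighbor in $I$ lies on $\gamma^+\cup\gamma^-$ or in $U^c$. Such a vertex has $(\sigma,\sigma')=(1,-1)$, and it either lies in $U^c$ or is joined to $U^c$ along $\gamma^\pm$. Moreover, the event that $\gamma^\pm$ are two given curves is determined by edges that do not touch $I$. By the Markov property, given $\gamma^\pm$ the edges touching $I$ have the same law as under $\bP^I$. Thus each $v\in B_j$ is joined to $U^c$ with conditional probability $d^I(v)\geq d^{W_j}(v)$. So $d^U(v)\geq q_jd^{W_j}(v)$, which proves \eqref{eq-sandwich}.

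Put $D=\ell^2m_\ell$ and $\lambda=AD$, and let $\tilde h$ be given by Proposition~\ref{prop-perturbation}. By \eqref{eq-tilde-X}, \eqref{eq-T-simple} and $m_\ell\geq\ell^{-10}$, we have $\E X_\ell(\tilde h)\leq CD/A$ for large $\ell$. The key point is that $|W_j^+|\leq C\ell^2/n$ for large $\ell$, so that $\Delta_{W_j}\leq C$ \emph{uniformly in $A$}. Using \eqref{eq-change-of-measure}, \eqref{eq-sandwich} and the inequality $Y_j\wedge\lambda\leq q_jY_j+(1-q_j)\lambda$, we obtain
\begin{align*}
\E[X_\ell\wedge\lambda]&\leq\sum_j\E[Y_j\wedge\lambda]\leq C\sum_j\E[Y_j(\tilde h)\wedge\lambda]\\
&\leq C\,\E X_\ell(\tilde h)+C\lambda\sum_j\E[1-q_j(\tilde h)]\leq CD/A+CADne^{CA^2}\sqrt\rho\,.
\end{align*}
Choose $\rho=\rho(A,n)$ so small that the last term is at most $D/A$. Since $\E X_\ell\leq9D$,
$$\E\sqrt{X_\ell}\leq\big(\E[X_\ell\wedge\lambda]\big)^{1/2}+\lambda^{-1/2}\E X_\ell\leq C\sqrt{D/A}\,.\qedhere$$
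\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-dichotomy}]
Let $L=80p\ell$ and $b=720p$, so that $b\ell=9L$. For $1\leq i\leq2p$, let $\Gamma_i$ be the set of $x\in\ell\Z^2$ with $|x|_\infty=3L+40i\ell$; then $|\Gamma_i|\leq C$. The bound \eqref{eq-T-ring} applies to each of these rings. Taking the geometric mean of the $2p$ bounds gives
$$T_L\leq\frac8\ell\sum_{x_1\in\Gamma_1,\ldots,x_{2p}\in\Gamma_{2p}}\ \prod_{i=1}^{2p}X_{\ell,x_i}^{1/(2p)}\,.$$
The variable $X_{\ell,x}$ depends on the field on $\Lambda_{8\ell}(x)$, and distinct rings are at distance at least $40\ell$. So \eqref{eq-decoupling} yields $\E T_L\leq C\ell^{-1}(\E\sqrt{X_\ell})^2$.

Take $n,\rho$ from Lemma~\ref{lem-half-moment}, and suppose that $\ell$ is large and not $(n,\rho)$-blocking. If $m_\ell<\ell^{-10}$, the desired bound holds because $m_{b\ell}\leq m_\ell$. Otherwise \eqref{eq-imry-ma} and the lemma give $m_{9L}\leq CA^{-1}m_\ell+\ell^{-10}$. As $C$ does not depend on $A$, we can choose $A\geq C/\delta$.
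\end{proof}

\section{Proof of Proposition~\ref{prop-length}}\label{sec-length}

We use the idea of \cite{AB99} that a curve with few straight runs is long. The theorem proved there assumes crossing bounds at all scales, so we argue directly. An \emph{open curve} is a curve contained in the union of the open edges. A polygon \emph{inscribed} in a curve has the same endpoints as the curve, and its vertices lie on the curve in order.

\begin{lemma}\label{lem-detour}
For all $n\geq20$ and $\rho>0$ there are an integer $R$ and $\alpha>0$ such that the following holds for large $N$. Let $\ell\geq100n$ be $(n,\rho)$-blocking, and suppose that $L=R\ell\leq N/20$. Then, with $\Q^{\mathcal A_N}$-probability at least $1-N^{-21}$, every open curve in $\{4N\leq|y|_\infty\leq6N\}$ whose endpoints are at Euclidean distance $D\geq L\log^3N$ has an inscribed polygon with at most $2D/L$ sides and length at least $(1+2\alpha)D$.
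\end{lemma}
\begin{proof}
Put $w=\ell/n$ and let $R\geq240$. For $x\in L\Z^2$, let $E_x$ be the event that $\Rect(y,e,L,w/4)$ is crossed for some unit vector $e$ and some $y$ with $|y-x|_\infty\leq L$.

There is a set of at most $C(nR)^3$ pairs $(y',e')$ which approximates every such $(y,e)$ with $|y-y'|\leq w/100$ and $|e-e'|\leq w/(100L)$. For $0\leq i<R/240$, let $v_i$ be a lattice point nearest to $y'+120i\ell e'$. A crossing of $\Rect(y,e,L,w/4)$ contains a crossing of each $\Rect(v_i,e',15\ell,w)$. The points $v_i$ are at mutual $\ell_\infty$-distance at least $80\ell$, and $\Lambda_{20\ell}(v_i)\subset\Lambda_{10L}(x)$. So \eqref{eq-product} gives
$$\Q^{\Lambda_{10L}(x)}(E_x)\leq C(nR)^3(1-\rho)^{R/(240p)}\,.$$
Fix $R=R(n,\rho)$ so that this is at most the constant $q$ of Lemma~\ref{lem-peierls}. That lemma and a union bound show that the following event has $\Q^{\mathcal A_N}$-probability at least $1-N^{-21}$: for every $k\geq\log^2N$, every animal of size at most $6k$ which meets $\Lambda_{8N}$ has fewer than $k/2$ bad points. We work on this event.

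Consider a curve as in the statement, from $z$ to $z'$. Put $e=(z'-z)/D$ and $k=\lfloor D/2L\rfloor$, so that $k\geq\log^2N$. For $0\leq i\leq k$, let $z_i$ be the first point of the curve with $(z_i-z)\cdot e=2iL$. If $\sum_i|z_i-z_{i-1}|\geq2D$, then the polygon $z_0,\ldots,z_k,z'$ is long enough. Assume therefore that the sum is less than $2D$.

For $1\leq i\leq k$, let $y_i=z_{i-1}+Le$ and let $x_i$ be a point of $L\Z^2$ nearest to $y_i$. The $x_i$ are distinct, because the $y_i$ are at mutual distance at least $2L$. They lie in an animal of size at most $k+2D/L\leq6k$. Call step $i$ \emph{straight} if the part of the curve from $z_{i-1}$ to $z_i$ stays within distance $w/4$ of the line $z_{i-1}+\R e$. In that case $\Rect(y_i,e,L,w/4)$ is crossed, and $x_i$ is bad. Hence at least $k/2$ steps are not straight.

In each step which is not straight, insert a vertex $y$ on the curve at distance more than $w/4$ from the line. Then $|y-z_{i-1}|+|z_i-y|\geq\sqrt{4L^2+w^2/16}$. Every other step has length at least $2L$, and $|z'-z_k|\geq D-2kL$. The resulting polygon has at most $2k+1\leq2D/L$ sides, and its length is at least
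$$D+\frac k2\Big(\sqrt{4L^2+w^2/16}-2L\Big)\geq\big(1+c(nR)^{-2}\big)D\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-length}]
Let $R,\alpha$ be as in Lemma~\ref{lem-detour}, and put $L_j=R\ell_j$. For large $N$, the conclusion of the lemma holds for all of $\ell_1,\ldots,\ell_J$ with probability at least $1-N^{-20}$. On this event, consider an open path joining the two boundaries of $\{4N\leq|v|_\infty\leq6N\}$ inside this annulus. For $r\geq0$ let
$$V(r)=\sup\sum_i(|y_i-y_{i-1}|-r)_+\,,$$
where the supremum is over all inscribed polygons $(y_i)$. Put $r_0=0$ and $r_j=L_j\log^3N$ for $1\leq j\leq J$.

By Lemma~\ref{lem-detour}, any side of length $D>r_j$ can be refined into sides whose contribution to the sum with $r=r_{j-1}$ is at least
$$(1+2\alpha)D-2Dr_{j-1}/L_j\geq(1+\alpha)D\,.$$
Here we used $r_{j-1}/L_j\leq N^{-\tau}\log^3N$. Therefore $V(r_{j-1})\geq(1+\alpha)V(r_j)$. Since $V(r_J)\geq2N-r_J>N$, the path has at least $V(0)>(1+\alpha)^JN$ edges.

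We have shown that $\Q^{\mathcal A_N}(\Short(4N,6N,K))\leq N^{-20}$ for $K=\lfloor(1+\alpha)^JN\rfloor$. Lemma~\ref{lem-tension}(b) now gives $\E T_N\leq C(1+\alpha)^{-J}Nm_N+128N^{-19}$. By \eqref{eq-imry-ma}, it suffices to choose $J$ with $C(1+\alpha)^{-J}\leq\delta$, for a constant $C$ depending only on $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\begin{lemma}\label{lem-power}
For all large integers $t$ and $N=b^{8t}$, we have $m_N\leq N^{-2}$.
\end{lemma}
\begin{proof}
Set $\delta=b^{-16}/2$. Take $n,\rho$ from Proposition~\ref{prop-dichotomy}, and then $J$ from Proposition~\ref{prop-length}. Suppose that $m_N>b^{-16t}$. For large $t$, every $\ell=b^j$ with $2t\leq j<8t$ then satisfies $\ell^{-10}\leq\delta m_\ell$.

Call such an index $j$ \emph{contracting} if $m_{b^{j+1}}\leq2\delta m_{b^j}$. There are fewer than $t$ contracting indices, since otherwise $m_N\leq(2\delta)^t=b^{-16t}$. By Proposition~\ref{prop-dichotomy}, $b^j$ is therefore $(n,\rho)$-blocking for at least $t$ indices $j\in[2t,4t)$. Among these we can choose $J$ indices at mutual distance at least $\lfloor t/J\rfloor$.

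With these blocking scales and $\tau=1/(10J)$, Proposition~\ref{prop-length} applies at every scale $b^j$ with $5t\leq j<8t$. Since $b\geq9$, all these $3t$ indices are contracting, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $L=b^{8t}$, and for $x\in L\Z^2$ let $E_x=\{\Lambda_L(x)\leftrightarrow\Lambda_{10L}(x)^c\}$. On $E_x$, one of the $8L$ vertices $v$ with $|v-x|_\infty=L$ is joined to $\Lambda_{10L}(x)^c$. By Lemmas~\ref{lem-basic} and \ref{lem-power}, we can fix $t$, depending only on $S$, so that
$$\Q^{\Lambda_{10L}(x)}(E_x)\leq8Lm_L\leq8/L\leq q\,.$$
Let $N\geq30L$ and $U=\Lambda_N$, and suppose that $o\leftrightarrow U^c$. Follow an open path from $o$ to $U^c$ until it first leaves $\Lambda_{N/2}$, and round its vertices to nearest points of $L\Z^2$. This gives an animal containing $o$, with at least $N/2L$ points, all of them bad. Lemmas~\ref{lem-basic}(a) and \ref{lem-peierls} yield $m_N\leq e^{-\lfloor N/2L\rfloor}$.
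\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
In case (a), $S$ exists, is real analytic and is not identically zero. We check \eqref{eq-regular} with $S_0=S$. By compactness there are $j$ and $c>0$ such that, at every point, some derivative of $S$ of order at most $j$ exceeds $c$ in absolute value. Let $B$ be a square of side $r\leq1$, and let $P$ be the Taylor polynomial of $S$ of degree $j$ at its center. Then $|S-P|\leq Cr^{j+1}$ on $B$. By scaling and the equivalence of norms on polynomials of degree at most $j$,
$$\max_B|P|\geq cr^j\quad\mbox{and}\quad\frac1{|B|}\int_B|P|\geq c\max_B|P|\,.$$
Hence \eqref{eq-regular} holds for all $r$ up to some $r_0>0$, and the average of $S$ on squares of side $r_0$ is bounded below. The averages on larger squares are then bounded below too. So $S$ is regular.

In case (b) with $a\geq0$, $S$ is regular with $S_0(k)=\mathrm{dist}(k,2\pi\Z^2)^a$.

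It remains to treat $-2<a<0$. Then $S$ is bounded below and tends to infinity at $0$. Given $A\geq1$, let $\psi=A|\Lambda_R|^{-1}\one_{\Lambda_R}$. For $R$ large we have $|\hat\psi|^2\leq S$. So we can write $h=\psi*\xi+h^0$, where $\xi$ is standard white noise and $h^0$ is independent of $\xi$. Let $\bar X_\ell=\sup\E_\xi X_\ell$, with the supremum over all deterministic $h^0$.

Let $\ell\geq2R$. Adding $s\one_{\Lambda_{\ell+R}}$ to $\xi$ adds $su$ to $h$, where $u\geq A\one_{\Lambda_\ell}$ and $u$ is supported in $\Lambda_{2\ell}$. Lemma~\ref{lem-tension}(a) gives $A\int_{-1/\ell}^{1/\ell}X_\ell(h+su)\,ds\leq T_\ell$. As in Section~\ref{sec-perturbation}, for $|s|\leq1/\ell$ the average of the densities of the shifts by $s$ and $-s$ is bounded below by an absolute constant. Thus $\E_\xi X_\ell\leq C'A^{-1}\ell\,\E_\xi T_\ell$, with $C'$ absolute. Using this at scale $10\ell$, together with \eqref{eq-T-ring} for $L=10\ell$ and $r=40\ell$, we get $\bar X_{10\ell}\leq C''A^{-1}\bar X_\ell$, with $C''$ absolute.

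Take $A\geq2C''$. Then there is $L\geq2R$ with $\bar X_L\leq q(1)$. Given $h^0$, the field has range of dependence $2R$, so \eqref{eq-product} holds with $p=1$ for boxes of size $10L$. The events $E_x$ from the proof of Theorem~\ref{thm-main} have conditional probability at most $\bar X_L$. That proof therefore applies conditionally on $h^0$, with constants independent of $h^0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB99} M. Aizenman and A. Burchard. H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} 99 (1999), 419--453.

\bibitem{AHP20} M. Aizenman, M. Harel and R. Peled. Exponential decay of correlations in the 2D random field Ising model. \emph{J. Stat. Phys.} 180 (2020), 304--331.

\bibitem{AP19} M. Aizenman and R. Peled. A power-law upper bound on the correlations in the 2D random field Ising model. \emph{Comm. Math. Phys.} 372 (2019), 865--892.

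\bibitem{AW90} M. Aizenman and J. Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130 (1990), 489--528.

\bibitem{BN22} Y. Bar-Nir. Upper and lower bounds for the correlation length of the two-dimensional random-field Ising model. arXiv:2205.01522.

\bibitem{Chatterjee18} S. Chatterjee. On the decay of correlations in the random field Ising model. \emph{Comm. Math. Phys.} 362 (2018), 253--267.

\bibitem{CDP15} W.-K. Chen, N. Dafnis and G. Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015), 643--689. arXiv:1306.2410.

\bibitem{DW23} J. Ding and M. Wirth. Correlation length of the two-dimensional random field Ising model via greedy lattice animal. \emph{Duke Math. J.} 172 (2023). arXiv:2011.08768.

\bibitem{DX19} J. Ding and J. Xia. Exponential decay of correlations in the two-dimensional random field Ising model at zero temperature. arXiv preprint, February 2019.

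\bibitem{DX21} J. Ding and J. Xia. Exponential decay of correlations in the two-dimensional random field Ising model. \emph{Invent. Math.} 224 (2021), 999--1045.

\bibitem{ES88} R. G. Edwards and A. D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38 (1988), 2009--2012.

\bibitem{IM75} Y. Imry and S.-K. Ma. Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} 35 (1975), 1399--1401.

\bibitem{MT00} G. Mastroianni and V. Totik. Weighted polynomial inequalities with doubling and $A_\infty$ weights. \emph{Constr. Approx.} 16 (2000), 37--71.

\bibitem{Nattermann98} T. Nattermann. Theory of the random field Ising model. In \emph{Spin Glasses and Random Fields}, World Scientific, 1998. arXiv:cond-mat/9705295.

\bibitem{SVSN93} M. Schwartz, J. Villain, Y. Shapir and T. Nattermann. Binary mixtures in Vycor: anticorrelated random field. \emph{Phys. Rev. B} 48 (1993), 3095.

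\end{thebibliography}

\end{document}
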